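\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Centr}{Z}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\PMF}{PMF}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Infinite $\Out(G)$ without Dehn twists]{Nonpositively curved manifolds with infinite $\Out(G)$ and no Dehn twists}
\author{Claude}
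\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n \geq 4$ we construct a closed Riemannian manifold of nonpositive curvature whose fundamental group $G$ has infinite $\Out(G)$, although no finite index subgroup of $G$ admits a nontrivial Dehn twist. Swarup's question thus has a negative answer for manifolds, from the first possible dimension on. We also give residually finite examples: fundamental groups of locally $\CAT(0)$ complex projective surfaces for which $\Out(G)$ is commensurable with a mapping class group.
\end{abstract}
\maketitle

Suppose that a group $G$ splits nontrivially as $A \ast_C B$ or $A \ast_C$, and that $z \in A$ centralizes $C$. The associated \textbf{Dehn twist} is the automorphism which is the identity on $A$ and which conjugates $B$ by $z$, respectively multiplies the stable letter by $z$. We call $G$ \textbf{twistless} if no finite index subgroup of $G$ splits nontrivially over a subgroup with nontrivial centralizer. In that case every Dehn twist of every finite index subgroup is the identity.

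Dehn twists virtually generate the mapping class group of a surface, and also that of a closed Haken $3$-manifold by Johannson's theorem \cite{Johannson}. Swarup asked whether the same holds for $\Out(G)$ when $G$ is a $\CAT(0)$ group, and in particular whether $G$ has a Dehn twist of infinite order as soon as $\Out(G)$ is infinite \cite[Question 2.1]{Bestvina}. This is one of the problems behind Carette's study \cite{Carette} of $\Out(G)$ for residually finite $\CAT(0)$ groups. Recent work of Martelli \cite{Martelli} yields a counterexample, which is the fundamental group of a singular space. We show that the answer is negative even for the model examples of $\CAT(0)$ groups, namely fundamental groups of closed nonpositively curved manifolds.

\begin{alphtheorem} \label{thm:Riemannian}
Let $n \geq 4$ and $r \geq 1$. There is a closed Riemannian $n$-manifold of nonpositive sectional curvature whose fundamental group $G$ is twistless and such that $\Out(G)$ contains $\ZZ^r$.
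\end{alphtheorem}

The bound on $n$ is sharp (see Remark~\ref{rmk:lowdim}). The automorphisms in Theorem~\ref{thm:Riemannian} are twists along a \emph{branched} hypersurface. Each sheet is twisted in its own direction, and these directions add up to zero wherever sheets meet.

Our second result deals with the residually finite groups considered in \cite{Carette}, and it relies on a different mechanism. As in that paper, a surjection \textbf{splits virtually} if it has a homomorphic section over a subgroup of finite index.

\begin{alphtheorem} \label{thm:Kodaira}
Let $S$ be a closed orientable surface of genus $g \geq 2$. There is a smooth complex projective surface with a locally $\CAT(0)$ metric whose fundamental group $G$ has the following properties.
\begin{enumerate}
\item $G$ is residually finite and twistless.
\item $\Out(G)$ and $\MCG(S)$ have isomorphic subgroups of finite index.
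\item If $g \geq 4$, the map $\Aut(G) \to \Out(G)$ does not split virtually.
\end{enumerate}
\end{alphtheorem}

The surfaces in Theorem~\ref{thm:Kodaira} are not new. They are branched covers of $S \times S$ of the kind introduced by Kodaira \cite{Kodaira} and Atiyah \cite{Atiyah}, it is classical that they deform along with $S$, and their singular metrics go back to Gromov \cite{Gromov}. The point is that the Dehn twists of $S$ survive as automorphisms of $G$, while the splittings that define them do not. Stadler \cite{Stadler} showed that branched covers of this type carry no smooth nonpositively curved metric, so Theorem~\ref{thm:Riemannian} requires its own construction.

\begin{remark}[What remains open]
One would like to know whether $\Out(G)$ is finitely generated for every $\CAT(0)$ group $G$, and whether it is residually finite whenever $G$ is. We settle neither question. Our results show that, even for closed manifolds, these questions cannot be approached by reducing to Dehn twists.
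\end{remark}

Section~\ref{sec:background} reviews earlier work and states the main results that we quote. In Section~\ref{sec:criteria} we give a homological condition ensuring that a group is twistless, together with a geometric way to verify it. Section~\ref{sec:applications} applies this to the two families of manifolds and proves Theorems~\ref{thm:Riemannian} and~\ref{thm:Kodaira}.

\section{Dehn twists in outer automorphism groups} \label{sec:background}

The usual way to find a Dehn twist is to let an infinite sequence of outer automorphisms converge to an action on an $\RR$-tree, and then to extract a splitting from that action. An infinite $\Out(G)$ is known to contain a Dehn twist of infinite order when
\begin{itemize}
\item $G$ is hyperbolic (Paulin \cite{Paulin}, Rips--Sela \cite{RipsSela}, Levitt \cite{Levitt}, Carette \cite{Carette11});
\item $G$ is toral relatively hyperbolic (see Guirardel--Levitt \cite{GuirLev});
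\item $G$ is the fundamental group of a compact special cube complex (Fioravanti \cite{Fior23}).
\end{itemize}
For Coxeter groups, which were the main concern of \cite{Carette}, Fioravanti \cite{Fior26} has now proved M\"uhlherr's twist conjecture and deduced that $\Aut(G)$ is finitely generated.

In the other direction, Italiano, Martelli and Migliorini \cite{IMM} obtained from a fibered hyperbolic $5$-manifold a subgroup of a hyperbolic group which has an infinite outer automorphism group and does not split over a cyclic subgroup. Martelli \cite{Martelli} showed that such a group is the fundamental group of a locally $\CAT(0)$ pseudo-manifold of dimension $4$. This is the closest earlier result that we know of. The Mayer--Vietoris argument in Proposition~\ref{prop:criterion} below is standard, and it is used for the same purpose in \cite{IMM}.

\begin{remark}[Low dimensions] \label{rmk:lowdim}
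Let $M$ be a closed nonpositively curved manifold of dimension at most $3$ with $\Out(\pi_1 M)$ infinite. Then $\pi_1 M$ is not twistless. This is clear for surfaces. In dimension $3$ the manifold $M$ is not hyperbolic, by Mostow rigidity. By geometrization some finite cover then contains a two-sided incompressible torus, which gives a splitting over $\ZZ^2$.
\end{remark}

\subsection{Riemannian hyperbolization}
The one deep ingredient of Theorem~\ref{thm:Riemannian} is Ontaneda's hyperbolization of manifolds with a cone point. The statement below is what \cite{Ontaneda} establishes in the course of proving its Theorem~A on cusp cross-sections. See Belegradek \cite{Belegradek} for its use with general cross-sections.

\begin{theorem}[\cite{Ontaneda}] \label{thm:Ontaneda}
Let $(B,h)$ be a closed connected Riemannian manifold which bounds a compact smooth manifold, and suppose that the Whitehead group of $\pi_1 B$ vanishes. Then $B$ is the boundary of a compact Riemannian manifold $W$ of negative sectional curvature, in which $B$ has a collar $[0,\varepsilon) \times B$ with metric $dt^2 + f(t)^2 h$, where $f, f', f'' > 0$.
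\end{theorem}

The hypothesis on the Whitehead group holds whenever $(B,h)$ has nonpositive curvature, by Farrell--Jones \cite{FarrellJones}.

\subsection{Mapping class groups}
Let $S$ be a closed orientable surface of genus $g \geq 2$, and let $p \in S$. Pushing the point $p$ gives the Birman exact sequence
\[ 1 \to \pi_1 S \to \MCG(S,p) \to \MCG(S) \to 1. \]
Its kernel contains pseudo-Anosov elements \cite{Kra}. We refer to \cite{FarbMargalit} for standard facts on mapping class groups, and we record two further results.

\begin{theorem}[\cite{ChenSalter}] \label{thm:ChenSalter}
If $g \geq 4$, the map $\MCG(S,p) \to \MCG(S)$ does not split virtually.
\end{theorem}

\begin{theorem}[\cite{Johnson}] \label{thm:Johnson}
A group $G$ has only finitely many normal subgroups $K$ such that $K$ and $G/K$ are both fundamental groups of closed orientable surfaces of genus at least $2$.
\end{theorem}

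\section{Homological and geometric criteria} \label{sec:criteria}

We write $\cd$ for cohomological dimension. Let $G$ be the fundamental group of a closed aspherical $n$-manifold. We say that $G$ has \textbf{thin centralizers} if
\[ \cd \Centr_G(z) \leq n-2 \quad \text{for all } 1 \neq z \in G. \]

\begin{prop} \label{prop:criterion}
Suppose that $G$ has thin centralizers.
\begin{enumerate}
\item Any subgroup $C < G$ with $H_{n-1}(C; \ZZ/2\ZZ) \neq 0$ has trivial centralizer.
\item $G$ is twistless.
\end{enumerate}
\end{prop}
\begin{proof}
If some $z \neq 1$ centralizes $C$, then $C < \Centr_G(z)$ and so $\cd C \leq n-2$. This proves (1).

The hypothesis passes to finite index subgroups, so for (2) it is enough to consider a nontrivial splitting of $G$ itself over a subgroup $C$. The vertex groups have infinite index. They are therefore fundamental groups of noncompact aspherical $n$-manifolds, and have no homology in degree $n$. The Mayer--Vietoris sequence shows that $H_n(G;\ZZ/2\ZZ) \cong \ZZ/2\ZZ$ injects into $H_{n-1}(C;\ZZ/2\ZZ)$, and (1) applies.
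\end{proof}

\subsection{Thin centralizers from negatively curved caps}
We now reduce the construction of closed Riemannian examples to that of manifolds with boundary.

\begin{lemma} \label{lemma:localize}
Let $M$ be a closed nonpositively curved Riemannian manifold with fundamental group $G$. Let $N \subset M$ be a compact connected submanifold of codimension $0$ with totally geodesic boundary, and suppose that all sectional curvatures are negative on $M \setminus N$. Then $\pi_1 N$ injects into $G$, and for each $1 \neq z \in G$ the group $\Centr_G(z)$ is either cyclic or conjugate into $\pi_1 N$.
\end{lemma}
\begin{proof}
Each component of the preimage of $N$ in the universal cover is closed, connected and locally convex, hence convex. So $\pi_1 N$ injects, and the stabilizers of these components are its conjugates.

The union $\Min(z)$ of the axes of $z$ is convex and $\Centr_G(z)$-invariant, and it splits as a product $Y \times \RR$ with $Y$ convex \cite[Theorem II.6.8]{BridHaef}. If $Y$ is a point, then $\Centr_G(z)$ acts freely and properly on a line, so it is cyclic. Otherwise every point of $\Min(z)$ lies in a flat strip of positive width, whose tangent planes have curvature zero. Then $\Min(z)$ lies in the preimage of $N$. Being connected, it lies in a single component, which $\Centr_G(z)$ must stabilize.
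\end{proof}

\begin{prop} \label{prop:caps}
Let $N$ be a compact connected nonpositively curved Riemannian $n$-manifold, with $n \geq 3$. Suppose that:
\begin{enumerate}
\item the metric is a product near $\partial N$;
\item each component of $\partial N$ bounds a compact smooth manifold;
\item $\cd \Centr_{\pi_1 N}(z) \leq n-2$ for all $1 \neq z \in \pi_1 N$.
\end{enumerate}
Then, after rescaling, $N$ embeds isometrically and $\pi_1$-injectively in a closed nonpositively curved Riemannian $n$-manifold $M$ such that $\pi_1 M$ has thin centralizers.
\end{prop}
\begin{proof}
For each component $(B,h)$ of $\partial N$, let $W_B$ and $f_B$ be given by Theorem~\ref{thm:Ontaneda}. Choose $\lambda > 0$ smaller than all the numbers $f_B(0)$. As $f_B'(0)$ and $f_B''(0)$ are positive, we can find $t_B < 0$ and extend $f_B$ smoothly to negative $t$ so that $f_B = \lambda$ for $t \leq t_B$, while $f_B', f_B'' > 0$ for $t > t_B$. Enlarge $W_B$ by the cylinder $[t_B,0] \times B$ with the metric $dt^2 + f_B^2 h$.

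Each sectional curvature of this warped product is a convex combination of
\[ -f_B''/f_B \quad \text{and} \quad \bigl(\kappa - (f_B')^2\bigr)/f_B^2, \]
where $\kappa \leq 0$ is a sectional curvature of $h$. It is therefore negative for $t > t_B$. Multiply the metric of $N$ by $\lambda^2$ and glue in the enlarged manifolds $W_B$. We obtain a closed smooth Riemannian manifold $M$ to which Lemma~\ref{lemma:localize} applies, and (3) shows that $\pi_1 M$ has thin centralizers.
\end{proof}

\begin{corollary} \label{cor:noninner}
Let $N \subset M$ be as in Proposition~\ref{prop:caps}. Let $\varphi$ be a homeomorphism of $N$ fixing $\partial N$ pointwise, extended to $M$ by the identity. Suppose that there is a path $\tau$ in $N$ with endpoints on $\partial N$ such that the loop $z = \varphi(\tau)\tau^{-1}$ is nontrivial in $\pi_1 N$. Then $\varphi$ represents a nontrivial element of $\Out(\pi_1 M)$.
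\end{corollary}
\begin{proof}
Base all fundamental groups at the initial point of $\tau$. Let $B$ and $B'$ be the components of $\partial N$, possibly equal, which contain the initial and terminal points of $\tau$. They are closed totally geodesic hypersurfaces, hence aspherical and $\pi_1$-injective. By Proposition~\ref{prop:criterion}(1), the subgroups $H = \pi_1 B$ and $H' = \tau (\pi_1 B') \tau^{-1}$ have trivial centralizer in $\pi_1 M$.

The automorphism $\varphi_*$ fixes $H$ pointwise and acts on $H'$ as conjugation by $z$. If it were inner, the first property would force it to be the identity. Then $z \neq 1$ would centralize $H'$, a contradiction.
\end{proof}

\section{Applications} \label{sec:applications}

\subsection{Branched graph manifolds}
This subsection contains the proof of Theorem~\ref{thm:Riemannian}. The building blocks are those of the familiar nonpositively curved graph manifolds (see for instance \cite{Leeb}), but we let more than two blocks meet along each torus and then thicken the result.

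Set $d = n-2 \geq 2$, and let $T = \RR^d/\ZZ^d$ with its standard flat metric. Fix a finite connected $5$-regular simplicial graph $\Theta$ with at least $2r$ vertices and with no cycle of length less than $d$. Since free groups are residually finite, a suitable finite cover of the complete graph on six vertices will do. Number the edges, and assign to the $j$-th edge $e$ the linear form
\[ \ell_e(y_1, \ldots, y_d) = y_1 + j y_2 + \cdots + j^{d-1} y_d. \]
Any $d$ of these forms are linearly independent. Put $L_e = \ZZ^d \cap \ker \ell_e \cong \ZZ^{d-1}$, and let $T_e = \ker \ell_e / L_e$ be the corresponding subtorus of $T$.

\subsubsection*{Edge blocks}
The projection from $T \times [0,1]$ to the flat annulus $A_e = (T/T_e) \times [0,1]$ is a principal $T_e$-bundle. The directions orthogonal to the fibers define a flat connection. Let $\Sigma_e$ be a surface of genus one with two boundary circles. Give it a nonpositively curved metric which near each boundary circle is a flat cylinder of the same circumference as $A_e$. Such a metric is obtained by flattening the cusps of a hyperbolic metric and rescaling. Choose a smooth map $\Sigma_e \to A_e$ which pinches the handle and identifies collars of the boundaries isometrically.

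Let $V_e \to \Sigma_e$ be the pullback of the flat bundle, with the metric that is locally the product of those of $\Sigma_e$ and $T_e$. Then $V_e$ is a nonpositively curved $(n-1)$-manifold on which $T_e$ acts isometrically. Each of its two boundary components has a collar which is identified, isometrically and $T_e$-equivariantly, with $T \times [0,\varepsilon)$. We label these components by the two endpoints of $e$. Note that $V_e$ is diffeomorphic to $\Sigma_e \times T_e$, so that $\pi_1 V_e \cong \pi_1 \Sigma_e \times L_e$.

\subsubsection*{Vertex blocks}
Arrange ten Euclidean squares of side $1/2$ cyclically around a common vertex. The result is a right-angled decagon with sides of length $1$ and one cone point, of angle $5\pi$. As this angle exceeds $2\pi$, we may replace a small neighborhood of the cone point by a smooth rotationally symmetric disc of nonpositive curvature. For each vertex $v$ of $\Theta$, take a copy $D_v$ of the smoothed decagon. Label five alternate sides of $D_v$ by the five edges at $v$, and identify each of them isometrically with $[0,1]$. We call the other five sides \textbf{free}.

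\subsubsection*{The manifold $N$}
Let
\[ N = \Bigl( \bigsqcup_v T \times D_v \ \sqcup \ \bigsqcup_e V_e \times [0,1] \Bigr) \Big/ \sim \]
where the gluing is as follows. For each endpoint $v$ of an edge $e$, the product of $T$ with the side of $D_v$ labeled $e$ is a copy of $T \times [0,1]$. So is the product of the boundary torus of $V_e$ labeled $v$ with $[0,1]$. We identify these two copies.

All pieces are flat products near the gluing loci. Hence $N$ is a compact connected smooth $n$-manifold of nonpositive curvature, and its metric is a product near the boundary. The boundary consists of the sets $V_e \times \{0,1\}$ and of the products of $T$ with the free sides.

\begin{lemma} \label{lemma:bounds}
Each component $B$ of $\partial N$ bounds a compact smooth manifold.
\end{lemma}
\begin{proof}
The manifold $B$ is obtained from the torus $T \times S^1$ by replacing finitely many disjoint slabs $T \times [0,1] \cong A_e \times T_e$ with $V_e \cong \Sigma_e \times T_e$. We take the second product structure to be the pullback of the first, so that they agree near the boundary. Now $\Sigma_e$ results from $A_e$ by one surgery in its interior. Multiplying the trace of this surgery by $T_e$, for each slab in turn, we see that $B$ is cobordant to $T \times S^1$, which bounds.
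\end{proof}

\begin{lemma} \label{lemma:centralizers}
For each $1 \neq z \in \pi_1 N$, the centralizer $Z$ of $z$ in $\pi_1 N$ satisfies $\cd Z \leq d$.
\end{lemma}
\begin{proof}
Collapsing the discs $D_v$ and the intervals $[0,1]$ gives a homotopy equivalence from $N$ to the space $X$ obtained from $\bigsqcup_e V_e$ by identifying, for each $v$, all boundary tori labeled $v$ to a single torus. This is a graph of aspherical spaces over the barycentric subdivision of $\Theta$, with $\pi_1$-injective edge spaces. Its Bass--Serre tree $\mathcal T$ is bipartite:
\begin{itemize}
\item A \emph{torus vertex} has stabilizer $\ZZ^d$, which fixes all five incident edges.
\item A \emph{block vertex} over $e$ has stabilizer $\pi_1 \Sigma_e \times L_e$. The stabilizers of two distinct incident edges intersect in $L_e$, because the peripheral subgroups of $\pi_1 \Sigma_e$ form a malnormal family.
\end{itemize}

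Suppose first that $z$ is hyperbolic on $\mathcal T$. Then $Z$ acts by translations on the axis of $z$. The kernel of this action fixes two edges at a block vertex, so it is free abelian of rank at most $d-1$. Thus $\cd Z \leq d$.

Suppose next that $z$ is elliptic and fixes no edge. Then it fixes a unique vertex, which is a block vertex. So $Z$ embeds in some $\pi_1 \Sigma_e \times L_e$, a group of cohomological dimension $d$.

In the remaining case we may assume that $z$ lies in the stabilizer $\ZZ^d$ of a torus vertex $\tilde v$, lying over a vertex $v$ of $\Theta$. Consider the subgraph of $\Theta$ made of all vertices and of those edges $e$ for which $z \in L_e$, and let $\Theta_z$ be its component containing $v$. Since any $d$ of the forms $\ell_e$ are independent, $\Theta_z$ has at most $d-1$ edges. It is therefore a tree. Let $X_z \subset X$ be the union of the tori and blocks lying over $\Theta_z$, and let $\mathcal T_z \subset \mathcal T$ be the copy of its Bass--Serre tree through $\tilde v$.

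We claim that $Z = \pi_1 X_z$. For each edge $e$ of $\Theta_z$, the element $z$ is central in $\pi_1 V_e$ and is represented by the same vector of $\ZZ^d$ in both boundary tori. Hence $z$ is central in $\pi_1 X_z$ and fixes $\mathcal T_z$ pointwise. An edge leaving $\mathcal T_z$ joins a torus vertex of $\mathcal T_z$ to a block vertex over some $e$ with $z \notin L_e$, and $z$ fixes no other edge at that block vertex. So the torus vertices fixed by $z$ are exactly those of $\mathcal T_z$. It follows that each element of $Z$ sends $\tilde v$ to a vertex of $\mathcal T_z$ lying over $v$, that is, into the orbit of $\tilde v$ under $\pi_1 X_z$. Since $\pi_1 X_z$ contains the stabilizer of $\tilde v$, the claim follows.

As $\Theta_z$ is a tree, $X_z$ is built from a $d$-torus by attaching blocks $V_e$ one at a time, each along only one of its two boundary tori. The other boundary torus being left free, the $(d+1)$-manifold $V_e$ is homotopy equivalent, relative to the attaching torus, to a complex with cells of dimension at most $d$. By induction the aspherical space $X_z$ is homotopy equivalent to a $d$-dimensional complex. Thus $\cd Z \leq d$.
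\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Riemannian}]
By Lemmas~\ref{lemma:bounds} and~\ref{lemma:centralizers}, Proposition~\ref{prop:caps} provides a closed nonpositively curved $n$-manifold $M \supset N$ such that $G = \pi_1 M$ has thin centralizers. So $G$ is twistless by Proposition~\ref{prop:criterion}. It remains to construct automorphisms.

Orient each circle $\partial D_v$. Put $\epsilon(v,e) = 1$ if the identification of the side labeled $e$ with $[0,1]$ preserves orientation, and $\epsilon(v,e) = -1$ otherwise. Consider the free abelian group
\[ \mathcal L = \Bigl\{ x = (x_e) \in \bigoplus_e L_e \ \Bigm| \ \sum_{e \ni v} \epsilon(v,e)\, x_e = 0 \text{ in } \ZZ^d \text{ for each } v \Bigr\}. \]
If $\Theta$ has $k$ vertices then it has $5k/2$ edges, so the rank of $\mathcal L$ is at least
\[ \tfrac{5}{2}k(d-1) - kd \ \geq \ k/2 \ \geq \ r. \]

Let $x \in \mathcal L$. Define $u_v : \partial D_v \to T$ by $u_v(s) = s x_e$ on the side labeled $e$, and by $u_v = 0$ on the free sides. This map is continuous because $x_e \in \ZZ^d$. It is null-homotopic by the equation at $v$, so it extends to a map $u_v : D_v \to T$. Using the action of $T_e$ on $V_e$, set
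\begin{align*}
\varphi_x(p,s) &= \bigl((s x_e) \cdot p,\ s\bigr) && \text{on } V_e \times [0,1], \\
\varphi_x(p,y) &= \bigl(p + u_v(y),\ y\bigr) && \text{on } T \times D_v.
\end{align*}
These formulas agree on the gluing loci. They define a homeomorphism $\varphi_x$ of $N$ which fixes $\partial N$ pointwise, and we extend it to $M$ by the identity. Since $\pi_2 T = 0$, the extensions $u_v$ are unique up to homotopy relative to $\partial D_v$. Hence $x \mapsto [\varphi_x]$ is a well-defined homomorphism $\mathcal L \to \Out(G)$.

Suppose that $x_e \neq 0$ for some $e$. Choose $p \in V_e$ and let $\tau$ be the path $s \mapsto (p,s)$. The loop $\varphi_x(\tau)\tau^{-1}$ represents $x_e \in L_e < \pi_1 V_e < \pi_1 N$, which is nontrivial. By Corollary~\ref{cor:noninner} we have $[\varphi_x] \neq 1$. Thus $\mathcal L$ embeds in $\Out(G)$.
\end{proof}

\begin{remark}
If the base point lies on a component $B$ of $\partial N$, the maps $\varphi_x$ define a lift of $\mathcal L$ to a group of automorphisms fixing $\pi_1 B$ pointwise. This is an instance of the lifting method of \cite{Carette}. Part (3) of Theorem~\ref{thm:Kodaira} shows that such lifts need not exist for twistless groups in general.
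\end{remark}

\subsection{Kodaira fibrations}
We turn to Theorem~\ref{thm:Kodaira}. Fix distinct points $p,q \in S$, and let $\sigma \in \pi_1(S \setminus \{p\}, q)$ be a loop around $p$. Put
\[ K_0 = \pi_1(S \setminus \{p\},q) / \langle\!\langle \sigma^2 \rangle\!\rangle. \]
This is a cocompact Fuchsian group, whose quotient orbifold is $S$ with one cone point of order $2$. Its nontrivial torsion elements are the conjugates of $\sigma$, and its finite index subgroups have trivial centralizer. In particular an automorphism of $K_0$ which fixes a finite index subgroup pointwise is the identity.

Let $E$ be the image in $\Aut(K_0)$ of the pure mapping class group $\MCG(S,p,q)$. The subgroup $\pi_1(S \setminus \{p\},q)$ which pushes $q$ maps onto $\Inn(K_0) \cong K_0$, and the induced map $\MCG(S,p) \to \Out(K_0)$ is injective \cite{MacHarvey}. Hence $E = \MCG(S,p,q)/\langle\!\langle \sigma^2 \rangle\!\rangle$ and $E/K_0 = \MCG(S,p)$.

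Let $\Delta \subset S \times S$ be the diagonal. The kernel of $\MCG(S,p,q) \to \MCG(S)$ is $P = \pi_1((S \times S) \setminus \Delta)$, and $\sigma \in P$ is a meridian of $\Delta$. Writing $G_0 = P/\langle\!\langle \sigma^2 \rangle\!\rangle$, we have exact sequences
\[ 1 \to G_0 \to E \to \MCG(S) \to 1, \qquad 1 \to K_0 \to G_0 \to \pi_1 S \to 1. \]

By Baumslag's theorem \cite{Baumslag}, the automorphism group of a finitely generated residually finite group is residually finite. So $E$ is residually finite, and it has a finite index normal subgroup $U$ not containing $\sigma$. Put
\[ G = U \cap G_0, \qquad K = U \cap K_0, \qquad \Pi = G/K. \]
All torsion of $G_0$ lies in $K_0$, so $G$ is torsion-free. Thus $K = \pi_1 F$ for a closed surface $F$, which is a regular cover of $S$ ramified to order $2$ at each point over $p$. The group $\Pi$ has finite index in $\pi_1 S$. Since $\Centr_E(K) = 1$, we may regard $E$ as a subgroup of $\Aut(K)$, and $\Pi$ as a group of mapping classes of $F$.

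An element of $\Pi$ is pseudo-Anosov on $F$ if and only if its image in $\MCG(S,p)$ is pseudo-Anosov. Indeed, invariant multicurves lift to $F$, and so do invariant foliations, a one-pronged singularity at $p$ lifting to regular points. In particular every finite index subgroup of $\Pi$ contains a pseudo-Anosov mapping class of $F$.

\begin{lemma} \label{lemma:surface}
$G$ is the fundamental group of a smooth complex projective surface $M$ which carries a locally $\CAT(0)$ metric.
\end{lemma}
\begin{proof}
Fix a hyperbolic metric on $S$, and thereby a complex structure. The preimage of $G$ in $P$ defines a finite regular cover of $(S \times S) \setminus \Delta$ in which the meridian has order $2$. This cover completes to a compact complex surface $M$ with a finite holomorphic map to $S \times S$, ramified to order $2$ over $\Delta$. In particular $M$ is projective. By van Kampen's theorem the completion kills exactly the conjugates of $\sigma^2$, so $\pi_1 M = G$.

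Give $M$ the length metric pulled back from the product metric. Away from the ramification locus it is Riemannian and nonpositively curved. Near that locus, $M$ is a double cover of a convex ball in $\mathbf H^2 \times \mathbf H^2$ branched along a totally geodesic submanifold of codimension $2$. Such a cover is $\CAT(0)$ by \cite[\S 4.4]{Gromov}; see also \cite{Stadler}.
\end{proof}

\begin{lemma} \label{lemma:thin}
$G$ has thin centralizers.
\end{lemma}
\begin{proof}
Let $1 \neq z \in G$ and $Z = \Centr_G(z)$. As $z$ is a nontrivial automorphism of $K_0$, the subgroup $Z \cap K$ has infinite index in $K$. It is therefore free.

Suppose that the image of $Z$ in the surface group $\Pi$ has finite index. The image of $z$ centralizes it and so is trivial, which means that $z \in K$. Then the conjugacy class of $z$ in $K = \pi_1 F$ is fixed by a finite index subgroup of $\Pi$, and hence by a pseudo-Anosov mapping class. This is impossible. So the image of $Z$ in $\Pi$ has infinite index, and it is free as well. We conclude that $\cd Z \leq 2$.
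\end{proof}

\begin{lemma} \label{lemma:aut}
Conjugation embeds $E$ as a finite index subgroup of $\Aut(G)$.
\end{lemma}
\begin{proof}
Both $G$ and $K$ are normal in $E$, and $\Centr_E(K) = 1$. So $E$ embeds in the stabilizer $\mathcal A < \Aut(G)$ of $K$, which has finite index by Theorem~\ref{thm:Johnson}. As $\Centr_G(K) = 1$, the restriction map $\mathcal A \to \Aut(K)$ is injective. We thus have inclusions
\[ \Pi \ < \ E/K \ < \ \mathcal A/K \ < \ \Out(K) = \MCG^\pm(F), \]
with $\Pi$ normal in $\mathcal A/K$. We must show that $E/K$ has finite index in $\mathcal A/K$.

Pulling back to $F$ embeds the space of projective measured foliations $\PMF(S,p)$ in $\PMF(F)$. It also embeds the Teichm\"uller space $\Teich(S,p)$ isometrically in $\Teich(F)$, as the fixed set of the deck group $K_0/K$. The attracting foliations of the pseudo-Anosov elements of $\Pi$ form a nonempty subset of $\PMF(S,p)$. This subset is invariant under $\MCG(S,p)$, because $\Pi$ is normal in $E/K$. It is therefore dense, since $\MCG(S,p)$ acts minimally on $\PMF(S,p)$. As $\mathcal A/K$ normalizes $\Pi$, it follows that $\mathcal A/K$ preserves $\PMF(S,p)$.

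A Teichm\"uller geodesic of $F$ whose horizontal and vertical foliations both come from $(S,p)$ is fixed pointwise by the deck group. Conversely, each point of $\Teich(S,p)$ lies on such a geodesic. Hence $\mathcal A/K$ preserves $\Teich(S,p)$. It acts there by isometries, and with finite kernel because $\MCG^\pm(F)$ acts properly on $\Teich(F)$. By the theorem of Royden and Earle--Kra \cite{EarleKra}, every isometry of $\Teich(S,p)$ is induced by an element of $\MCG^\pm(S,p)$. Since $E/K$ already induces all of $\MCG(S,p)$, it has finite index in $\mathcal A/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kodaira}]
Let $M$ be given by Lemma~\ref{lemma:surface}. It is a closed aspherical $4$-manifold. The group $G$ is residually finite because $E$ is, and it is twistless by Lemma~\ref{lemma:thin} and Proposition~\ref{prop:criterion}. This proves (1).

By Lemma~\ref{lemma:aut}, the group $U/G$ has finite index in $\Out(G)$. It is also isomorphic to the image of $U$ in $\MCG(S)$, which has finite index. This proves (2).

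Suppose finally that $\Aut(G) \to \Out(G)$ splits virtually. The preimage of $U/G$ in $\Aut(G)$ is $U$, so some finite index subgroup of $\MCG(S)$ lifts to $U < E$. Composing this lift with $E \to E/K_0 = \MCG(S,p)$ gives a virtual splitting of the Birman exact sequence. For $g \geq 4$ this contradicts Theorem~\ref{thm:ChenSalter}, which proves (3).
\end{proof}

\end{document}
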